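# A short proof of the completeness of dynamic Gödel–Löb logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Montacute proved that the natural finite axiomatisation of the dynamic topological logic of scattered spaces is complete. We give a short proof that assumes only the textbook canonical model and Zorn's lemma. It needs no tree theorem, no bounds on the size of states, and no prior completeness theorem for a fragment. The key fact is that an arbitrary union of the sets described by finite states in the canonical model is definable by a single formula.

## 1. Introduction

### The theorem

Formulas are built from propositional variables using $\neg$, $\wedge$, $\Box$, $\bullet$ ("next") and $\blacksquare$ ("henceforth"). We put $\Diamond=\neg\Box\neg$ and $\blacklozenge=\neg\blacksquare\neg$. Taking the diamonds as primitive, with the usual dualities, is a notational variant.

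A topological space is *scattered* if every nonempty subset has an isolated point. A *scattered dynamical model* consists of a scattered space $X$, a continuous map $\sigma\colon X\to X$, and a valuation of the variables by subsets of $X$. The Boolean connectives are classical, and for $p\in X$:

- $p\models\Box\psi$ iff $\psi$ holds throughout $N\setminus\{p\}$ for some neighbourhood $N$ of $p$;
- $p\models\bullet\psi$ iff $\sigma p\models\psi$;
- $p\models\blacksquare\psi$ iff $\sigma^np\models\psi$ for all $n\ge0$.

Thus $\Diamond$ is the Cantor derivative. The calculus **DGL** has modus ponens, necessitation for $\Box$, $\bullet$ and $\blacksquare$, all tautologies, and the following schemes:

$$
\begin{array}{ll}
\mathrm K & \Box(\psi\to\chi)\to(\Box\psi\to\Box\chi)\\
\mathrm L & \Box(\Box\psi\to\psi)\to\Box\psi\\
\mathrm{Next} & \neg{\bullet}\psi\leftrightarrow{\bullet}\neg\psi,\qquad {\bullet}(\psi\wedge\chi)\leftrightarrow({\bullet}\psi\wedge{\bullet}\chi)\\
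\mathrm C & ({\bullet}\psi\wedge{\bullet}\Box\psi)\to\Box{\bullet}\psi\\
\mathrm K_\blacksquare & \blacksquare(\psi\to\chi)\to(\blacksquare\psi\to\blacksquare\chi)\\
\mathrm{Fix} & \blacksquare\psi\to(\psi\wedge{\bullet}\blacksquare\psi)\\
\mathrm{Ind} & \blacksquare(\psi\to{\bullet}\psi)\to(\psi\to\blacksquare\psi).
\end{array}
$$

**Theorem** (Fernández-Duque and Montacute [1]). *A formula is derivable in DGL if and only if it holds at every point of every scattered dynamical model.*

### Previous work

Dynamic topological logic with "henceforth" is due to Kremer and Mints [2]. Over arbitrary spaces, with $\Diamond$ read as closure, Fernández-Duque axiomatised it in an extended language [3] and showed that it is not finitely axiomatisable [4].

The only previous proof of the theorem that I know is the one in [1]. It builds a nondeterministic system of finite *states* and then topologises a set of paths through that system. Most of the work lies in the first step, which has three main ingredients.

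1. The completeness and finite model property of the $\blacksquare$-free logic GLC, proved in [5]. These are transferred to DGL by replacing $\blacksquare$-formulas with fresh variables and then repairing the states [1, §5.3].
2. A simulation order and a norm on states, with lemmas adapted from [6] that shrink states and their successors to bounded norm [1, §§5.1–5.2].
3. Kruskal's tree theorem [7] and König's lemma, used in the manner of [8] to show that only finitely many states are reachable from a given one by "efficient" paths [1, §6.2].

Recent work on expanding products with GL [9] and on intuitionistic modal logics [10] treats related systems without "henceforth". It also uses Kruskal's theorem.

### What is new

The contribution is a proof that removes all three ingredients.

- **Definability.** Every set of states is described by one formula (Lemma 2 and Corollary 3). The proof is a short maximal-counterexample argument that never compares two trees. The induction axiom can then be applied directly to the set of *all* reachable states. This replaces ingredients 2 and 3.
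- **Successors.** The transition relation is defined by a two-clause recursion, and one induction in the canonical model produces successors (Lemma 5). This replaces ingredient 1.

Several ideas are borrowed. States, the formulas describing them, and the path space of Section 5 come from [1], which builds on [3, 6]. Relating finite trees directly to a canonical model also appears in [9]. Applying induction to a formula that describes the reachable states is classical [11].

Lemma 2 is a Noetherian property of the kind usually obtained from Kruskal's theorem or from minimal bad sequences (compare [12]). I claim novelty only for its direct proof and its use here. That proof is modelled on the proof of Cohen's theorem that a commutative ring is Noetherian if its prime ideals are finitely generated [13].

## 2. The canonical model

Let $W$ be the set of maximal DGL-consistent sets of formulas. For $x,y\in W$ and $A\subseteq W$, put

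$$
xRy \iff \{\psi:\Box\psi\in x\}\subseteq y,\qquad f(x)=\{\psi:{\bullet}\psi\in x\},
$$

$$
[\psi]=\{x\in W:\psi\in x\},\qquad \Diamond A=\{x\in W: xRy\text{ for some }y\in A\}.
$$

By Next and necessitation, $f$ maps $W$ to $W$. Call the sets $[\psi]$ *definable*. We use the following textbook consequences of Lindenbaum's lemma, which hold for every normal modal logic [14, §4.2].

- We have $\vdash\psi$ iff $[\psi]=W$, and the Boolean connectives correspond to the Boolean operations on sets.
- We have $\Box\psi\in x$ iff $\psi\in y$ whenever $xRy$. Hence $[\Diamond\psi]=\Diamond[\psi]$.
- (*Compactness.*) Every cover of a definable set by definable sets has a finite subcover.

The first lemma records the standard meaning of the remaining axioms.

**Lemma 1.**

(a) *$R$ is transitive.*

(b) *If $\Box\psi\notin x$, there is $y$ with $xRy$, $\Box\psi\in y$ and $\psi\notin y$.*

(c) *If $xRy$, then $f(x)=f(y)$ or $f(x)Rf(y)$.*

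(d) *If $U$ is definable and $f(U)\subseteq U\subseteq[\psi]$, then $U\subseteq[\blacksquare\psi]$.*

(e) *$\blacksquare\psi\in x$ iff $\psi\in x$ and $\blacksquare\psi\in f(x)$.*

*Proof.* (a) For $\chi=\psi\wedge\Box\psi$ we have $\vdash\psi\to(\Box\chi\to\chi)$. Necessitation, K and L give $\vdash\Box\psi\to\Box\chi$. Hence $\vdash\Box\psi\to\Box\Box\psi$, which yields transitivity.

(b) By L, $\Box(\Box\psi\to\psi)\notin x$, so some $R$-successor of $x$ omits $\Box\psi\to\psi$.

(c) If both alternatives fail, choose $\alpha\in f(x)\setminus f(y)$ and $\beta\notin f(y)$ with $\Box\beta\in f(x)$. For $\gamma=\alpha\vee\beta$ we have $\gamma,\Box\gamma\in f(x)$. By C, $\Box{\bullet}\gamma\in x$. So $\gamma\in f(y)$, a contradiction.

(d) Let $U=[\delta]$. The hypotheses say that $\vdash\delta\to{\bullet}\delta$ and $\vdash\delta\to\psi$. Necessitation, Ind and $\mathrm K_\blacksquare$ give $\vdash\delta\to\blacksquare\delta$ and $\vdash\blacksquare\delta\to\blacksquare\psi$.

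(e) Let $U=[\psi\wedge{\bullet}\blacksquare\psi]$. By Fix, $[\blacksquare\psi]\subseteq U$. Since $f(U)\subseteq[\blacksquare\psi]\subseteq U\subseteq[\psi]$, part (d) gives the reverse inclusion. ∎

From now on, fix a consistent formula $\varphi$ and let $\Sigma$ be its finite set of subformulas. We shall satisfy $\varphi$ in a scattered dynamical model.

## 3. The definability lemma

A *type* is a subset $t\subseteq\Sigma$. For each of the finitely many types, put

$$
W_t=\{x\in W:x\cap\Sigma=t\},\qquad D_tA=\Diamond(W_t\cap A).
$$

The set $W_t$ is definable. The operator $D_t$ preserves definability and commutes with arbitrary unions.

Define the *basic* sets inductively: if $n\ge0$, the sets $B_1,\dots,B_n$ are basic, and $t_1,\dots,t_n$ are types, then

$$
D_{t_1}B_1\cap\dots\cap D_{t_n}B_n
$$

is basic. For $n=0$ this set is $W$. Every basic set is definable.

Transitivity gives $\Diamond\Diamond A\subseteq\Diamond A$. A basic set $B$ is an intersection of sets of the form $\Diamond A$, so $\Diamond B\subseteq B$. In particular,

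$$
D_tB\subseteq B\quad\text{for every basic }B\text{ and every type }t. \tag{1}
$$

Call a set *positive* if it is the union of an arbitrary family of basic sets.

**Lemma 2.** *Every positive set is definable.*

*Proof.* Suppose not. The union of a nonempty chain of undefinable positive sets is positive. It is also undefinable: otherwise, by compactness, it would be a finite union of basic sets, each contained in a member of the chain, and so it would equal a member of the chain. By Zorn's lemma there is therefore a maximal undefinable positive set $U$.

For each type $t$, let $V_t$ be the union of all basic sets $B$ with $D_tB\subseteq U$. Then $D_tV_t\subseteq U$, and $U\subseteq V_t$ by (1). By maximality, $V_t$ is definable whenever $V_t\ne U$. Hence the finite union

$$
E=\bigcup\{D_tV_t: V_t\neq U\}
$$

is a definable subset of $U$. We show, by induction on the construction of basic sets, that every basic $B\subseteq U$ is contained in $E$. This gives $U=E$, a contradiction.

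Write $B=\bigcap_{i=1}^nD_{t_i}B_i$. Since $B\subseteq U$,

$$
U=\bigcap_{i=1}^n\,(U\cup D_{t_i}B_i).
$$

As $U$ is undefinable, $n\geq 1$ and one of the positive sets $U\cup D_{t_i}B_i$ is undefinable. By maximality it equals $U$. For this $i$ we have $D_{t_i}B_i\subseteq U$, so $B_i\subseteq V_{t_i}$. There are two cases.

- If $V_{t_i}\ne U$, then $B\subseteq D_{t_i}B_i\subseteq D_{t_i}V_{t_i}\subseteq E$.
- If $V_{t_i}=U$, then $B_i\subseteq E$ by the induction hypothesis, and (1) gives $B\subseteq D_{t_i}B_i\subseteq B_i\subseteq E$. ∎

## 4. States and transitions

We define *states* $a$ and sets $[a]\subseteq W$ together, inductively. A state is a pair $a=(t_a,C_a)$, where $t_a$ is a type and $C_a$ is a finite, possibly empty, set of previously constructed states, called the *children* of $a$. We require:

- **(S1)** for every $\Box\psi\in\Sigma\setminus t_a$, some $c\in C_a$ has $\psi\notin t_c$;
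- **(S2)** the set $[a]:=W_{t_a}\cap\bigcap_{c\in C_a}\Diamond[c]$ is nonempty.

Write $c\prec a$ if $c$ is a proper descendant of $a$, and $c\preceq a$ if $c\prec a$ or $c=a$. Then $\prec$ is a well-founded strict partial order, and every state has finitely many descendants. Since $R$ is transitive,

$$
c\prec a\quad\text{implies}\quad[a]\subseteq\Diamond[c]. \tag{2}
$$

**Corollary 3.** *For every set $S$ of states, $\bigcup_{a\in S}[a]$ is definable.*

*Proof.* Put $B_a=\bigcap_{c\in C_a}\Diamond[c]$, so that $[a]=W_{t_a}\cap B_a$. Then $B_a=\bigcap_{c\in C_a}D_{t_c}B_c$, which is basic by induction. Now apply Lemma 2 to each of the finitely many inner unions in

$$
\bigcup_{a\in S}[a]=\bigcup_{t\subseteq\Sigma}\Big(W_t\cap\bigcup\{B_a:a\in S,\ t_a=t\}\Big).\qquad∎
$$

Say that $x\in W$ *sees* the state $c$ if $x\in\Diamond[c]$.

**Lemma 4.** *Let $x\in W$, and let $F$ be a finite set of states seen by $x$. Then there is a state $a$ with $x\in[a]$ and $F\subseteq C_a$.*

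*Proof.* We use induction on the number of formulas $\Box\psi\in\Sigma\setminus x$. For each such formula, take $y$ as in Lemma 1(b). It contains $\Box\psi$ and, by transitivity, every formula $\Box\chi\in x$. So the induction hypothesis, applied to $y$ and the empty set, gives a state $c_\psi$ with $y\in[c_\psi]$. Then $x$ sees $c_\psi$, and $\psi\notin t_{c_\psi}$. Take

$$
a=\big(x\cap\Sigma,\ F\cup\{c_\psi:\Box\psi\in\Sigma\setminus x\}\big).\qquad∎
$$

Define the *transition relation* between states by recursion on its first argument. We put $a\rightsquigarrow b$ iff

- **(T1)** $f(x)\in W_{t_b}$ for some $x\in W_{t_a}$, and
- **(T2)** for every $c\prec a$ there is $d\preceq b$ with $c\rightsquigarrow d$.

If $a\rightsquigarrow b$, then (T1) and Lemma 1(e) give

$$
{\bullet}\psi\in t_a\iff\psi\in t_b\qquad\text{for }{\bullet}\psi\in\Sigma, \tag{3}
$$

$$
\blacksquare\psi\in t_a\iff\psi\in t_a\text{ and }\blacksquare\psi\in t_b\qquad\text{for }\blacksquare\psi\in\Sigma. \tag{4}
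$$

**Lemma 5.** *If $x\in[a]$, then there is a state $b$ with $a\rightsquigarrow b$ and $f(x)\in[b]$.*

*Proof.* We prove by induction on $a$ that any $b$ with enough children will do:

> For every $x\in[a]$ there is a finite set $F$ of states seen by $f(x)$ such that $a\rightsquigarrow b$ whenever $f(x)\in[b]$ and $F\subseteq C_b$.

By Lemma 4, this implies the assertion of the lemma for $a$.

For each $c\prec a$, use (2) to choose $y\in[c]$ with $xRy$. By Lemma 1(c) there are two cases.

- If $f(y)=f(x)$, let $F_c$ be the set given by the induction hypothesis for $c$ and $y$.
- Otherwise $f(x)Rf(y)$. The induction hypothesis and Lemma 4 give a state $d$ with $c\rightsquigarrow d$ and $f(y)\in[d]$. Let $F_c=\{d\}$.

The set $F=\bigcup_{c\prec a}F_c$ is finite, and $f(x)$ sees all its members. Suppose that $f(x)\in[b]$ and $F\subseteq C_b$. Then $x$ witnesses (T1). For (T2), we have $c\rightsquigarrow b$ in the first case and $c\rightsquigarrow d\prec b$ in the second. ∎

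A *path* is a nonempty finite or infinite sequence of states $a_0\rightsquigarrow a_1\rightsquigarrow\cdots$. A state $b$ *settles* a formula $\blacksquare\psi\in\Sigma$ if $\blacksquare\psi\in t_b$ or $\psi\notin t_b$.

**Lemma 6.** *For every state $a$ and every $\blacksquare\psi\in\Sigma$, some finite path from $a$ ends in a state that settles $\blacksquare\psi$.*

*Proof.* Let $U$ be the union of the sets $[b]$ over all states $b$ reachable from $a$, including $a$ itself. Then $U$ is nonempty by (S2), it is definable by Corollary 3, and $f(U)\subseteq U$ by Lemma 5. If no reachable state settled $\blacksquare\psi$, we would have $U\subseteq[\psi]\setminus[\blacksquare\psi]$, contradicting Lemma 1(d). ∎

## 5. The model

A *run* is an infinite path $p=(p_0,p_1,\dots)$ such that each $\blacksquare\psi\in\Sigma$ is settled by $p_n$ for infinitely many $n$.

*Every finite path extends to a run.* Indeed, every state has a successor, by (S2) and Lemma 5. So we may repeat the following forever: take one step, and then use Lemma 6 to settle each $\blacksquare\psi\in\Sigma$ in turn.

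Let $X$ be the set of runs, and let $\sigma\colon X\to X$ be the shift, $\sigma p=(p_1,p_2,\dots)$. Define a partial order on $X$ by

$$
q\sqsubseteq p\iff q=p\ \text{ or }\ q_0\prec p_0,
$$

and for $m\ge0$ put

$$
N_m(p)=\{q\in X:\sigma^iq\sqsubseteq\sigma^ip\text{ for all }0\le i\le m\}.
$$

The sets $N_m(p)$ contain $p$ and decrease with $m$. Moreover, $q\in N_m(p)$ implies $N_m(q)\subseteq N_m(p)$. They therefore form a basis for a topology on $X$ in which $\{N_m(p):m\ge0\}$ is a neighbourhood base at $p$.

The shift is continuous, because $\sigma(N_{m+1}(p))\subseteq N_m(\sigma p)$. The space is scattered: given a nonempty $Y\subseteq X$, choose $p\in Y$ with $p_0$ minimal under $\prec$, and then $N_0(p)\cap Y=\{p\}$.

Write $t(p)$ for $t_{p_0}$, and let a variable be true at $p$ iff it belongs to $t(p)$. This defines a scattered dynamical model.

**Lemma 7.** *For all $\chi\in\Sigma$ and $p\in X$, we have $p\models\chi$ iff $\chi\in t(p)$.*

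*Proof.* We use induction on $\chi$. The case of variables holds by definition. The Boolean cases hold because, by (S2), $t(p)=x\cap\Sigma$ for some $x\in W$. The case $\chi={\bullet}\psi$ follows from (3).

*Case $\chi=\blacksquare\psi$.* If $\blacksquare\psi\in t(p)$, then (4) gives $\psi\in t(\sigma^np)$ for all $n$, so $p\models\blacksquare\psi$.

Conversely, suppose that $p\models\blacksquare\psi$, so that $\psi\in t(\sigma^np)$ for all $n$. Some $p_n$ settles $\blacksquare\psi$, and hence $\blacksquare\psi\in t(\sigma^np)$. Applying (4) backwards $n$ times gives $\blacksquare\psi\in t(p)$.

*Case $\chi=\Box\psi$.* Suppose that $\Box\psi\in t(p)$, and let $q\in N_0(p)\setminus\{p\}$. Then $q_0\prec p_0$. By (S2) and (2), there are $x\in[p_0]$ and $y\in[q_0]$ with $xRy$. Since $\Box\psi\in x$, we get $\psi\in y\cap\Sigma=t(q)$, so $q\models\psi$. Thus $p\models\Box\psi$.

Now suppose that $\Box\psi\notin t(p)$, and fix $m$. By (S1), choose a state $q_0\prec p_0$ with $\psi\notin t_{q_0}$. As long as $i<m$ and $q_i\prec p_i$, apply (T2) to $p_i\rightsquigarrow p_{i+1}$ to choose $q_{i+1}\preceq p_{i+1}$ with $q_i\rightsquigarrow q_{i+1}$. This process ends in one of two ways.

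- We reach $q_k=p_k$ for some $k\le m$. Then put $q_i=p_i$ for all $i>k$. The path $q$ is a run, since it shares a tail with $p$.
- We have $q_i\prec p_i$ for all $i\le m$. Then extend $(q_0,\dots,q_m)$ to any run $q$.

In both cases $q\in N_m(p)\setminus\{p\}$, and $q\not\models\psi$ by the induction hypothesis. Since $m$ was arbitrary, $p\not\models\Box\psi$. ∎

## 6. Proof of the theorem

**Completeness.** The consistent formula $\varphi$ belongs to some $x\in W$. By Lemma 4, $x\in[a]$ for some state $a$. Extend the one-term path $(a)$ to a run $p$. Then $\varphi\in t(p)$, so $p\models\varphi$ by Lemma 7. Thus every consistent formula is satisfiable in a scattered dynamical model. Equivalently, every valid formula is derivable.

**Soundness.** The rules and all the axioms other than C and L are immediate from the semantics.

For C, suppose that $\sigma p\models\psi\wedge\Box\psi$. Then $\psi$ holds throughout a neighbourhood of $\sigma p$. By continuity, ${\bullet}\psi$ holds throughout a neighbourhood of $p$.

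For L, suppose that $\Box\psi\to\psi$ holds on $N\setminus\{p\}$, where $N$ is an open neighbourhood of $p$. The closure $\overline{\{p\}}$ has an isolated point, which must be $p$ because $\{p\}$ is dense in it. Shrinking $N$, we may therefore assume that $N\setminus\{p\}$ equals the open set $N\setminus\overline{\{p\}}$. If the set of points of $N\setminus\{p\}$ where $\psi$ fails were nonempty, an isolated point of it would satisfy $\Box\psi\wedge\neg\psi$, contrary to the choice of $N$. Hence $p\models\Box\psi$. ∎
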